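# Stable and generic blowup for the exponential heat equation with a critical gradient term in the range α ≤ −1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghoul, Nguyen and Zaag constructed a stable single point blowup solution of $\partial_tU=\Delta U+\alpha|\nabla U|^2+e^U$ in $\mathbb R^N$ for $\alpha>-1$. We treat all remaining values of $\alpha$. For $\alpha<-1$ and every $N$, an open set of data blows up at one point, at the type II rate $e^U\sim c(T-t)^{-2}$, with an explicit anisotropic profile for $U$ and $\nabla U$. This behavior is generic in every dimension when $-2\le\alpha<-1$, and for every $\alpha<-1$ when $N\le4$. The main new fact is that, in all dimensions and for all $\alpha<-1$, every homogeneous stationary profile other than the planar one is unstable. The case $\alpha=-1$ is settled in all dimensions.

## 1. Introduction.

We study the equation
$$\partial_tU=\Delta U+\alpha|\nabla U|^2+e^U,\qquad x\in\mathbb R^N,\tag{1.1}$$
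with data in the affine space $\mathcal H=-\ln(1+|x|^2)+W^{1,\infty}(\mathbb R^N)$. We write $T$ for the maximal existence time, and $\mathcal B\subset\mathcal H$ for the set of data with $T<\infty$.

For $\alpha=0$, Bressan [Br] found a stable blowup pattern. For $\alpha>-1$, Ghoul, Nguyen and Zaag [GNZ] constructed a stable solution that blows up at one point with
$$(T-t)e^{U}\sim\Big(1+\frac{|x|^2}{(4+4\alpha)(T-t)|\ln(T-t)|}\Big)^{-1}.$$
They conjectured that the stable pattern is generic, as Herrero and Velázquez [HV] had proved for the power nonlinearity on the line. Their profile degenerates at $\alpha=-1$.

For $\alpha<-1$, a multiple of $e^{\alpha U}$ solves the heat equation with strong absorption, and blowup means that a dead core appears. Guo and Souplet [GS] discovered that this can happen faster than the ODE rate, and deduced examples of type II blowup. Exact rates were obtained on the line by Guo and Wu [GW] and by Guo, Matano and Wu [GMW], and for radial solutions by Seki [Se]. To our knowledge, the stable behavior without symmetry was not identified in these works or elsewhere in the literature.

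The stationary problem is the Alt–Phillips equation. Its global solutions are convex [WY], and its homogeneous solutions are nearly radial in a subspace when $\alpha$ is close to $-1$ [SY]. Uniqueness of blowups at certain cones is proved in [CT].

Except in Theorem 1.7 and Appendix A, we assume $\alpha<-1$ and put
$$m=-2\alpha>2,\qquad k=m-1>1,\qquad q=1-\tfrac2m\in(0,1).$$
Let $H$ be the even positive solution of
$$HH''=k(1-H'^2),\qquad H(\xi)-|\xi|\to1\ \text{ as }|\xi|\to\infty,$$
and let $h_0=H(0)$. Define
$$G(p,d)=d\,H(p/d)\ \text{ if }d>0,\qquad G(p,d)=|p|+d\ \text{ if }d\le0 .$$

**Definition 1.1.** We denote by $\mathcal G\subset\mathcal B$ the set of data whose solution has exactly one blowup point $x_0$ and behaves as follows. There are orthonormal coordinates $x-x_0=(x_1,x')$, numbers $\mu>0$ and $b$, and symmetric matrices $A>0$ and $B$ such that, with
$$\tau=T-t\ge0,\quad p=x_1+b\tau+x'\!\cdot Bx',\quad d=\mu\tau+x'\!\cdot Ax',\quad \varrho=|x_1|+|x'|^2+\tau,$$
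one has, as $\varrho\to0$,
$$U=\ln\frac{2k}{G(p,d)^2}+O(\varrho^{1/4}),\qquad \nabla U=-\frac{2}{G(p,d)}\Big(\partial_pG(p,d)\,e_1+O(\varrho^{1/4})\Big).\tag{1.2}$$

**Theorem 1.2 (Existence, stability and genericity).** *Let $N\ge1$ and $\alpha<-1$.*

*(i) For every $T>0$, the set $\mathcal G$ contains data with blowup time $T$.*

*(ii) The set $\mathcal G$ is open in $\mathcal H$. The blowup time and the blowup point are continuous on $\mathcal G$.*

*(iii) Suppose that $\alpha\ge-2$, with $N$ arbitrary, or that $N\le4$. Then $\mathcal G$ is dense in $\mathcal B$. Hence, for an open dense set of data, the solution is global or blows up at a single point according to (1.2).*

**Remark 1.3.** By (1.2), $\|e^{U(t)}\|_\infty\sim2k(h_0\mu)^{-2}(T-t)^{-2}$ and $\|\nabla U(t)\|_\infty\sim c\,(T-t)^{-1}$. The peak has thickness $T-t$ in one direction and width $\sqrt{T-t}$ in the others.

**Remark 1.4.** Setting $\tau=0$ in (1.2) gives the final profile $U^*$ and its gradient. On the $x_1$ axis, $|\nabla U^*|\sim2/|x|$. For $N\ge2$ there are points near the surface $p=0$ where $|\nabla U^*|$ is of order $|x|^{-2}$. So the bound $|\nabla U^*|\le C/|x|$ of [GNZ] does not extend to $\alpha<-1$.

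**Remark 1.5.** For $N\ge2$, blowup modelled on the radial stationary solution is unstable, for every $\alpha<-1$. This follows from Proposition 3.3.

We have not proved (iii) when $N\ge5$ and $\alpha<-2$. What is missing there is the uniqueness of the limit in similarity variables.

**Theorem 1.6.** *Let $N\ge1$ and $\alpha<-1$. For a dense subset of $\mathcal B$, either the data lie in $\mathcal G$, or there is a blowup point at which the rescaled solution (2.6) has no limit. In both cases $(T-t)\|e^{U(t)}\|_\infty\to\infty$.*

The borderline case is elementary.

**Theorem 1.7.** *Let $\alpha=-1$ and $N\ge1$. Consider the data that blow up at a single point $x_0$ with*
$$e^{-U}=\mu(T-t)+(x-x_0)\cdot A(x-x_0)+O\big((|x-x_0|^2+T-t)^{3/2}\big),\quad A>0,\ \ \mu=1-2\operatorname{tr}A>0 .$$
*They form a nonempty open set, which is dense in $\mathcal B$.*

Together with [GNZ], these results give a stable single point blowup for every real $\alpha$.

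We now describe the proof. Near the planar solution we use an improvement of flatness in the spirit of De Silva and Savin [DS], with barriers built from $G$. The other possible limits are the ODE solution and the non-planar cones. We show that each non-planar cone has at least $N+2$ unstable modes, one more than a choice of blowup time and point can remove. A dimension count then discards these cones.

This strategy follows the theory of generic singularities of Colding and Minicozzi [CM], Figalli, Ros-Oton and Serra [FRS] and Székelyhidi [Sz]. We also use the energy of Weiss [We], the neutral mode analysis of Filippas and Kohn [FK], Simon's three-annulus and Łojasiewicz arguments [Si], and an index argument of Hopf [Ho].

Section 2 reformulates the problem. Section 3 derives Theorems 1.2 and 1.6 from three propositions, which are proved in Sections 4, 5 and 6. Appendix A treats $\alpha=-1$.

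## 2. Formulation of the problem.

### 2.1. A formal analysis.

The function $u=\sqrt{2k}\,e^{-U/2}$ solves
$$\mathcal P[u]:=u\,\Box u-k(|\nabla u|^2-1)=0,\qquad \Box=\partial_t-\Delta .\tag{2.1}$$
Linearizing at the stationary solution $|x_1|$ gives
$$\Box\phi=\frac{2k}{x_1}\,\partial_1\phi .\tag{2.2}$$
Since $2k>1$, the two sides of $\{x_1=0\}$ evolve independently. The stationary solutions $G(x_1+c,d)$ join the two sides, with $d$ equal to the mean of the two traces of $\phi$. Blowup should occur when $d$ first vanishes, and a first zero should be nondegenerate. This suggests (1.2).

### 2.2. Transformation of the problem.

The function $v=u^m$ solves
$$\partial_tv=\Delta v-F(v),\qquad F(v)=mk\,v^q.\tag{2.3}$$
For data in $\mathcal H$ we have $v_0\asymp\langle x\rangle^m$ and $|\nabla v_0|\le Cv_0$. Since $F$ is increasing and sublinear, (2.3) has a unique global nonnegative classical solution of polynomial growth. The comparison principle holds, and
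$$|v-\tilde v|(t)\le e^{t\Delta}|v_0-\tilde v_0|.\tag{2.4}$$
On bounded time intervals, Duhamel's formula gives $c\langle x\rangle^m-C\le v\le C\langle x\rangle^m$ and $|\nabla v|\le C\langle x\rangle^m$. Hence $T$ is the first time at which $v$ vanishes, and the blowup points are the zeros of $v(\cdot,T)$. We call such a pair $(x_0,T)$ a *touchdown point*.

**Lemma 2.1.** *Let $(x_0,T)$ be a touchdown point. Then $|\nabla u|$ is bounded near $(x_0,T)$ for $t<T$, and $u\le C(|x-x_0|+\sqrt{T-t})$ on $\mathbb R^N\times[T/2,T]$.*

*Proof.* The function $J=|\nabla u|^2$ satisfies
$$\Box J-2k\,u^{-1}\nabla u\cdot\nabla J\le-2k\,u^{-2}J(J-1).$$
At a maximum of $\zeta^2J$, with $\zeta$ a cutoff, this gives $\zeta^2J\le C(1+\sup u^2)$.

Next, let $M(\tau)=(e^{\tau\Delta}v(T-\tau))(x_0)$. Then $M(0)=0$, and $M'\le F(M)$ by Jensen's inequality. So $M\le(2k\tau)^{m/2}$. With the gradient bound, this gives $u(x_0,t)\le C\sqrt{T-t}$ and the claim near $x_0$. Far from $x_0$ we use $u\le C\langle x\rangle$. ∎

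**Lemma 2.2.** *There is $\kappa_0>0$ with the following property. If $0<\psi<2k$, $0<c\le2k-\psi$ and*
$$z=c-(2k-\psi)t+\psi\big(e^{\kappa_0(1+t)|x|^2}-1\big),\tag{2.5}$$
*then $z^{m/2}$ is a supersolution of (2.3) up to the time $c/(2k-\psi)$, at which it vanishes at $x=0$.*

*Proof.* We have $2\mathcal P[\sqrt z]=\Box z-\frac{k-1}2|\nabla z|^2/z+2k$. Put $\varsigma=\kappa_0(1+t)|x|^2$ and $\Gamma=e^\varsigma-1$. Then $z\ge\psi\Gamma$ and $\partial_t\Gamma\ge\frac12\varsigma e^\varsigma$. For small $\kappa_0$,
$$\Delta\Gamma+\tfrac{k-1}2|\nabla\Gamma|^2/\Gamma\le C\kappa_0(1+\varsigma e^\varsigma)\le1+\partial_t\Gamma.$$
Hence $\mathcal P[\sqrt z]\ge0$. ∎

The similarity variables at $(x_0,T)$ are
$$w(y,s)=e^{ms/2}\,v(x_0+e^{-s/2}y,\;T-e^{-s}).\tag{2.6}$$
They give
$$\partial_sw=\Delta w-\tfrac y2\cdot\nabla w+\tfrac m2w-F(w).\tag{2.7}$$
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2_\rho$, where $\rho=(4\pi)^{-N/2}e^{-|y|^2/4}$. The positive constant solution of (2.7) is $W_*=(2k)^{m/2}$.

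A *cone* is an $m$-homogeneous solution $W\ge0$ of $\Delta W=F(W)$ such that $W^{1/m}$ is Lipschitz and $\{W=0\}$ has empty interior. It is *flat* if $W=|y\cdot e|^m$ with $|e|=1$.

Let $W$ be a stationary solution of (2.7) with $u=W^{1/m}$ Lipschitz. On $\{W>0\}$ we set
$$\mathcal L_W=\Delta-\tfrac y2\cdot\nabla+\tfrac m2-V,\qquad V=F'(W)=k(k-1)u^{-2}.$$
Its form domain is $\mathcal V=\{\phi:\ \phi,\nabla\phi,\phi/u\in L^2_\rho\}$. Cutoffs of the form $\chi(u/\delta)$ show that $C_c^\infty(\{W>0\})$ is dense in $\mathcal V$. The operator is self-adjoint with compact resolvent.

### 2.3. The profile $G$.

The solution of $HH''=k(1-H'^2)$ with $H(0)=1$ and $H'(0)=0$ satisfies $H'^2=1-H^{-2k}$. Hence
$$H(\xi)-|\xi|\to1-\int_1^\infty\big((1-s^{-2k})^{-1/2}-1\big)\,ds .$$
The integral equals $1$ for $k=1$ and decreases with $k$. So the limit is positive, and rescaling gives the function $H$ of the introduction.

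We have $1-H'^2=(h_0/H)^{2k}$, and $Z=H-\xi H'$ decreases from $h_0$ to $1$ as $|\xi|$ grows. Therefore $G$ is Lipschitz and
$$1\le\partial_dG\le h_0,\qquad G\ge|p|+d,\qquad G=|p|+d+O\big(d_+^{2k}|p|^{1-2k}\big).\tag{2.8}$$
As $k>1$, the function $G$ is $C^2$ on $\{G>0\}$, and $|D^2G|\le C/G$ there. So $G_+^m$ is $C^2$.

**Lemma 2.3.** *Let $\phi_1,\phi_2$ be smooth solutions of (2.2), even in $x_1$, with $|\phi_i|+|\nabla\phi_i|+|\Box\phi_i|\le\varepsilon\le1$. Put $\mathbf G=G(x_1+\phi_1,\phi_2)$. Then $|\mathcal P[\mathbf G]|\le C\varepsilon^2$ where $\mathbf G>0$. Consequently, if $C'\varepsilon^2\le\omega\le\frac12$, then $((1-\omega)\mathbf G)_+^m$ is a supersolution and $((1+\omega)\mathbf G)_+^m$ is a subsolution of (2.3).*

*Proof.* Let $p=x_1+\phi_1$, $d=\phi_2$, $\xi=p/d$ and $\Xi=1-H'^2$. Where $d>0$,
$$\mathcal P[\mathbf G]=\mathbf G(H'\Box p+Z\Box d)-k\big[|\nabla p|^2-1+2(H'Z-\xi\Xi)\nabla p\cdot\nabla d+(Z^2+\xi^2\Xi)|\nabla d|^2\big].$$
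The functions $Z$, $\xi\Xi$, $\xi^2\Xi$ and $HH'-\xi$ are bounded. Using $2k\,\partial_1\phi_i=x_1\Box\phi_i$ and $x_1=p+O(\varepsilon)$, we get
$$\mathcal P[\mathbf G]=d\,(HH'-\xi)\,\Box\phi_1+d\,(Z^2+\xi^2\Xi)\,\Box\phi_2+O(\varepsilon^2)=O(\varepsilon^2).$$
Where $d\le0$, the same computation applies with $H'=\operatorname{sgn}p$, $Z=1$ and $\Xi=0$.

The last claim follows from the identities
$$\mathcal P[a\mathbf G]=a^2\mathcal P[\mathbf G]-k(a^2-1),\qquad \Box\mathbf G_+^m+F(\mathbf G_+^m)=m\,\mathbf G_+^{m-2}\,\mathcal P[\mathbf G].\qquad ∎$$

Let $\mathscr Q$ be the space of polynomial solutions of (2.2) of the form
$$c+\ell\cdot x'+x'\!\cdot Bx'+\nu x_1^2+\big(2\operatorname{tr}B+(2+4k)\nu\big)t .$$
Let $\mathscr Q_2$ be the subspace where $c=0$ and $\ell=0$. For $P=(P_1,P_2)\in\mathscr Q\times\mathscr Q$, we write $G[P]=G(x_1+P_1,P_2)$, and $|P|$ for the norm of the coefficients.

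## 3. Proof of the main results without technical details.

Fix $\iota\in\{0,1\}$ and put $Q_r=B_r\times(-r^2,\iota r^2)$. The case $\iota=1$ is needed only once, in the proof of stability.

**Proposition 3.1 (Expansion at flat points).** *There are $\eta_1,C>0$ with the following property. Let $u$ be a uniform limit in $Q_1$ of positive solutions of (2.1), continuous on $\overline{Q_1}$, with $u(0,0)=0$ and $|u-|x_1||\le\eta\le\eta_1$. Then, after a rotation, there is $P\in\mathscr Q_2\times\mathscr Q_2$ with $|P|\le C\eta$ and*
$$|u-G[P]|\le C\eta\,r^{5/2}\quad\text{in }Q_r,\qquad0<r\le1 .\tag{3.1}$$

A touchdown point is called *flat* if $w(s_j)$ tends to a flat cone along some sequence $s_j\to\infty$. By (2.4), Proposition 3.1 then applies to a rescaling of $u$. With Lemma 2.1, it gives $\|w(s)-|y\cdot e|^m\|=O(e^{-s/2})$.

Take the flat point as origin and write
$$P_1=-bt+x'\!\cdot Bx'+\nu_1x_1^2,\qquad P_2=-\mu t+x'\!\cdot Ax'+\nu_2x_1^2 .$$
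Evaluating (3.1) on the surface $x_1+P_1=0$ shows that $\mu\ge0$ and $A\ge0$. We call the point *nondegenerate* if $\mu>0$ and $A>0$. By (2.8) and (3.1), this holds if and only if $u\ge c(|x|^2+|t|)$ near the origin for $t\le0$.

**Proposition 3.2 (Limit profiles).** *At a touchdown point, one of the following holds:*

*(a) $\|w(s)-W_*\|=O(e^{-s/4})$;*

*(b) the point is flat;*

*(c) all limit points of $w(s)$ are non-flat cones.*

*In case (c), $w(s)$ converges if $\alpha\ge-2$ or $N\le4$. For every non-flat cone $W$, the operator $\mathcal L_W$ has at least $N+2$ positive eigenvalues, counted with multiplicity.*

**Proposition 3.3 (Transversality).** *Let $v_0$ come from data in $\mathcal H$. Let $\varphi_i\in C_c^\infty(\mathbb R^N)$ have dense span in $L^2$, with $\sum\|\varphi_i\|_{C^1}<\inf v_0$. For $\lambda\in[-1,1]^{\mathbb N}$, let $v^\lambda$ be the solution with data $v_0+\sum\lambda_i\varphi_i$. For almost every $\lambda$, with respect to the product measure:*

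*(a) there is no touchdown point at which $w$ converges to $W_*$ or to a non-flat cone;*

*(b) there is at most one flat touchdown point, and it is nondegenerate.*

**Proof of Theorems 1.2 and 1.6.**

*Step 1: The set $\mathcal G$ consists of the data with a single touchdown point, which is flat and nondegenerate.*

Formula (1.2) implies that the point is flat and that $u\ge c\varrho$. So the point is nondegenerate.

Conversely, at such a point $G(p,d)\asymp|p|+d\asymp\varrho$. By (3.1), $u=G(p,d)+O(\varrho^{5/4})$, which is the first half of (1.2).

For the gradient, fix a point with coordinates $p_0,d_0$, and consider the backward parabolic cylinder of radius $c\varrho$ around it. There $u\asymp\varrho$, and $u$ differs by $O(\varrho^{5/4})$ from a translate of the stationary solution $G(x_1,d_0)$. Rescaling by $\varrho$ and using interior estimates gives $\nabla u=\partial_pG(p_0,d_0)\,e_1+O(\varrho^{1/4})$. This is the second half of (1.2).

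*Step 2: Stability.* Let $\hat u$ have data in $\mathcal G$ and touchdown point $(0,\hat T)$. Let $u_j$ have data converging to those of $\hat u$. By (2.4), $u_j\to\hat u$ locally uniformly for all $t\ge0$. The zeros of $u_j$ stay bounded on bounded time intervals, so $\liminf T_j\ge\hat T$.

Suppose that $T_j\ge\hat T+\delta$ along a subsequence. Then $\hat u$ is a limit of positive solutions in a full neighborhood of $(0,\hat T)$. By (2.4), Proposition 3.1 applies to a rescaling of $\hat u$ with $\iota=1$. Since $\mu>0$, we have $G[P]\le-cr^2$ at some point of $Q_r$. For small $r$ this contradicts (3.1) and $\hat u\ge0$.

So $T_j\to\hat T$, and every touchdown point of $u_j$ tends to $(0,\hat T)$. Proposition 3.1 applies at these points, at a fixed scale and with fixed constants. Any limit of the resulting expansions is an expansion of $\hat u$, and so is nondegenerate. Hence, for large $j$, the bound $u_j\ge c(|x-x_j|^2+T_j-t)$ holds in a neighborhood of fixed size of each touchdown point $(x_j,T_j)$. This point is therefore unique and nondegenerate. This proves (ii).

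*Step 3: Genericity.* Let $v_0$ come from data in $\mathcal B$. Apply Proposition 3.3 to $(1-\delta)v_0$, with $\sum\|\varphi_i\|_{C^1}\le\delta\inf v_0$ and $\delta$ small. The perturbed data are close to $v_0$ and lie below it, so they belong to $\mathcal B$.

Take a typical $\lambda$. By Propositions 3.2 and 3.3, either $v^\lambda$ has a single touchdown point, flat and nondegenerate, or it has a touchdown point of type (c) at which $w$ does not converge. The second case cannot occur if $\alpha\ge-2$ or $N\le4$. This proves (iii).

In both cases the limit points of $w$ are cones. So $w(0,s)\to0$, that is, $(T-t)e^{U(x_0,t)}\to\infty$. This proves Theorem 1.6.

*Step 4: Existence.* Let
$$\phi=1-M(1+t)^{-\frac{N-1}2}e^{-\frac{|x'|^2}{4(1+t)}}\Big(1-(1+t)^{-k-\frac12}e^{-\frac{x_1^2}{4(1+t)}}\Big),$$
where $M$ is chosen so that $\phi=-1$ at $x=0$, $t=1$. This is a bounded solution of (2.2) with bounded derivatives. There are $\tau_0,R_0>0$ such that, on $\{x_1=0,\ 0\le t\le1\}$, we have $\phi\ge\frac12$ whenever $t\le\tau_0$ or $|x'|\ge R_0$.

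Put $\mathbf G=G(x_1,\varepsilon\phi)$ and $v_0=\mathbf G(\cdot,0)^m+(|x|-R)_+^m$. For small $\varepsilon$ these data come from $\mathcal H$. Let $L=\varepsilon^{-1/3}$, and compare with the stationary solutions $G(x_1,\pm C\varepsilon)_+^m$. For $t\le1$ we get $u\ge|x_1|-C\varepsilon$ everywhere. If $R$ is large, we also get $u\le|x_1|+C\varepsilon$ in $B_L$.

Let $\bar x$ be a point of $\{x_1=0\}$. In $B_L(\bar x)\times[0,1]$ we use the barriers $(1\pm\omega)G(x_1,\varepsilon\phi\mp\sigma)$ of Lemma 2.3, with
$$\sigma=C_1\varepsilon L^{-2}\big(|x-\bar x|^2+(2N+4k)t\big)+C_1\omega L,\qquad\omega=C_2\varepsilon^2 .$$
The lower barrier, for every $\bar x$, gives $u\ge\mathbf G-C\varepsilon^{5/3}$ for $|x_1|\le1$. The upper barrier, for $\bar x=0$, gives $u\le(\mathbf G+C\varepsilon^{5/3})_+$ at $x=0$.

Thus $u$ vanishes at $x=0$, $t=1$. Moreover, all its zeros with $t\le1$ lie in $\{|x_1|\le C\varepsilon,\ |x'|\le R_0,\ t\ge\tau_0\}$. So all data that lie below $v_0$ and close to it blow up, and by Proposition 3.1 all their touchdown points are flat. As in Step 3, some of these data belong to $\mathcal G$. The scaling $U\mapsto2\ln a+U(ax,a^2t)$ preserves $\mathcal H$ and $\mathcal G$, and produces any blowup time. This proves (i). ∎

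## 4. Expansion at flat points.

This section proves Proposition 3.1.

**Lemma 4.1.** *There is $C_0$ such that for each $\theta\in(0,\frac14]$ there is $\eta_0>0$ with the following property. Let $u$ be a uniform limit in $Q_1$ of positive solutions, and let $P\in\mathscr Q\times\mathscr Q$. Assume*
$$|u-G[P]|\le\eta\le\eta_0\ \text{ in }Q_1,\qquad|P|^2\le\eta_0\eta .$$
*Then there is $S\in\mathscr Q\times\mathscr Q$ with $|S|\le C_0\eta$ and $|u-G[P+S]|\le C_0\theta^3\eta$ in $Q_\theta$.*

*Proof.* By approximation we may assume $u>0$. Consider sequences $u_j,P_j,\eta_j$ with $\eta_j\to0$ and $|P_j|^2/\eta_j\to0$. It suffices to prove the conclusion along a subsequence, with $C_0$ depending only on $N$ and $k$.

*Step 1: Away from the hyperplane.* On compact subsets of $\{x_1\ne0\}$, both $u_j$ and $G[P_j]$ tend to $|x_1|$, together with their derivatives. Also $\mathcal P[G[P_j]]=o(\eta_j)$ by Lemma 2.3. By interior estimates, a subsequence of $(u_j-G[P_j])/\eta_j$ converges there, up to the top of the cylinder, to a solution $\phi$ of (2.2) with $|\phi|\le1$.

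On each side of the hyperplane, $\phi$ extends to a smooth function that is even in $x_1$, with interior bounds for all derivatives. To see this, note that $|x_1|^{1-2k}$ is a positive solution that is infinite on $\{x_1=0\}$. So the maximum principle for bounded solutions needs no condition there. A cutoff of $\phi$ is then given by Duhamel's formula with the product of the Gaussian and Bessel heat kernels, and this kernel is smooth and even in $x_1$.

Let $S_\pm\in\mathscr Q$ be the Taylor polynomials of the two extensions at the origin. Put $S=\frac12(S_+-S_-,\,S_++S_-)$, $G_j=G[P_j+\eta_jS]$ and $\delta=\theta^{5/2}$. For large $j$,
$$|u_j-G_j|\le C\eta_j\ \text{ in }Q_{2\theta},\qquad|u_j-G_j|\le C\theta^3\eta_j\ \text{ in }Q_{2\theta}\cap\{|x_1|\ge\delta\}.$$

*Step 2: In the strip.* Fix $(\bar x,\bar t)\in Q_\theta$ with $|\bar x_1|<\delta$. Consider the box
$$|x_1|<\delta,\qquad|x'-\bar x'|<\theta/2,\qquad\bar t-\theta^2/4<t\le\bar t .$$
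With $\nu=(2N-1)/(2+4k)$, the polynomial
$$\sigma=C_1\eta_j\Big(\theta^3+\theta^{-2}\big[|x'-\bar x'|^2+\bar t-t+\nu(\delta^2-x_1^2)\big]\Big)$$
belongs to $\mathscr Q$. If $C_1$ is large, then $\sigma\ge2|u_j-G_j|+\theta^3\eta_j$ on the parabolic boundary of the box.

By Lemma 2.3, the functions $(1\mp\omega_j)\,G[P_j+\eta_jS\pm(0,\sigma)]$ are barriers for some $\omega_j=o(\eta_j)$. Since $\partial_dG\ge1$, they enclose $u_j$ on the parabolic boundary. Since $u_j>0$, comparison shows that they enclose $u_j$ in the box. At $(\bar x,\bar t)$ we have $\sigma\le C\theta^3\eta_j$, and the lemma follows. ∎

**Proof of Proposition 3.1.**

*Step 1: First order.* Apply Lemma 4.1 with $P=0$. Let $l_i=c_i+b_i\cdot x'$ be the affine parts of the two components of $S$. Then
$$|u-G(x_1+l_1,l_2)|\le\eta':=C\theta^2\eta\quad\text{in }Q_\theta .$$
At the origin, this gives $|c_1|+c_2\le\eta'$. On the set $x_1=-l_1$, $|x'|\le\theta/2$, the inequality $u\ge0$ gives $l_2\ge-\eta'$. Hence $|c_1|+|c_2|+\theta|b_2|\le C\eta'$.

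So, for small $\eta$, there is a unit vector $e$ with $|e-e_1|\le C\eta$ and $|u-|e\cdot x||\le C\theta^2\eta$ in $Q_\theta$. We fix $\theta$ so that $C\theta\le\theta^{7/8}$ and $C_0\theta^{1/2}\le1$, and iterate. After a rotation,
$$|u-|x_1||\le C\eta\,r^{15/8}\quad\text{in }Q_r,\qquad r\le1 .\tag{4.1}$$

*Step 2: Second order.* Put $u_j(x,t)=\theta^{-j}u(\theta^jx,\theta^{2j}t)$ and $\eta_j=C\eta\,\theta^{3j/2}$. We construct small $P^{(j)}$ with $|u_j-G[P^{(j)}]|\le\eta_j$ in $Q_1$, starting from $P^{(0)}=0$.

For small $P$ and $\pm x_1\ge\frac12$, we have $G[P]-|x_1|=\pm P_1+P_2+O(|P|^2)$. Together with (4.1), this gives
$$|P^{(j)}|\le C\eta\,\theta^{7j/8}.\tag{4.2}$$
Hence $|P^{(j)}|^2\le\eta_0\eta_j$ if $\eta_1$ is small. Lemma 4.1 and a rescaling then produce $P^{(j+1)}$, which is again small.

In the original variables, the $j$-th step changes the coefficients of parabolic degree $i$ by at most $C\eta\,\theta^{(5/2-i)j}$. So the polynomials converge to some $P$ that satisfies (3.1) and $|P|\le C\eta$. By (4.2), $P$ has no terms of degree $0$ or $1$. ∎

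## 5. The limit profiles.

This section proves Proposition 3.2.

### 5.1. Classification.

By Lemma 2.1 and Schauder estimates, $w$ and its derivatives up to second order are bounded by a power of $\langle y\rangle$, uniformly for large $s$. The energy
$$E(w)=\int\Big(\tfrac12|\nabla w|^2-\tfrac m4w^2+\tfrac{m^2}2w^{1+q}\Big)\rho$$
satisfies $\frac d{ds}E=-\|\partial_sw\|^2$. So the set $\Omega$ of limit points of $w(s)$ is nonempty, compact and connected. It consists of stationary solutions $W$ with $W^{1/m}$ Lipschitz.

No $W\in\Omega$ vanishes on a ball. Otherwise, suitable rescalings of $v$ would tend to zero on a fixed cylinder lying before the touchdown time. Comparison with (2.5), for $\psi=k$ and small $c$, would then give a zero of $v$ before $T$.

**Lemma 5.1.** *Either $\Omega=\{W_*\}$, or $\Omega$ consists of cones. For a cone, $\mathcal L_W<1$.*

*Proof.* Let $W=u^m$ be a nonconstant stationary solution with $u$ Lipschitz. A direct computation gives $(1-\mathcal L_W)u^{k-1}=2(k-1)|\nabla u|^2u^{k-3}$. Hence, for $\phi=u^{k-1}h\in\mathcal V$,
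$$\big(\phi,(1-\mathcal L_W)\phi\big)=\int u^{2k-4}\big(u^2|\nabla h|^2+2(k-1)|\nabla u|^2h^2\big)\rho .\tag{5.1}$$
This is positive unless $h=0$, so $\mathcal L_W<1$.

Put $\Lambda W=\frac m2W-\frac y2\cdot\nabla W$. Then $\mathcal L_W\Lambda W=\Lambda W$ and $|\Lambda W|\le C\langle y\rangle u^k$. By Caccioppoli's inequality, $\Lambda W\in\mathcal V$. So $\Lambda W=0$, which means that $W$ is homogeneous.

Finally, cones vanish at the origin, $W_*$ does not, and $\Omega$ is connected. ∎

For a cone $W=u^m$, put $J=|\nabla u|^2$. Then $u\Delta u=k(1-J)$ on $\{W>0\}$. Also $\partial_eW\in\mathcal V$ and $\mathcal L_W\partial_eW=\frac12\partial_eW$ for every vector $e$.

**Lemma 5.2.** *Every cone is convex. If it is not flat, then up to a rotation it depends only on $y''\in\mathbb R^n$, where $2\le n\le N$, and it is positive for $y''\neq0$.*

*Proof.* Let $\psi=-\partial_{ee}W$. Since $F''<0$, we have $\Delta\psi\ge V\psi$ on $\{W>0\}$. Interior estimates give $|\psi|\le Cu^{k-1}$. Put $a=k-1-\epsilon$ and $\Gamma=u^a|y|^\epsilon$. Since $J\ge u^2/|y|^2$, for small $\epsilon>0$ we have
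$$\frac{\Delta\Gamma}\Gamma=\frac{a\big(k-(2+\epsilon)J\big)}{u^2}+\frac{\epsilon(\epsilon+N-2+2a)}{|y|^2}<V .$$
The ratio $\psi/\Gamma$ is homogeneous of degree $0$ and tends to $0$ at the zeros of $u$ on the unit sphere. It cannot have a positive maximum. So $W$ is convex.

Now remove all directions in which $W$ is constant, leaving $\mathbb R^n$. If $n=1$, then $W$ is flat. Let $n\ge2$. The zero set of $W$ is convex, has empty interior and contains no line, so $\{W>0\}$ is connected.

Suppose that $W(e)=0$ with $e\neq0$. By convexity, $\partial_eW\le0$. So $\partial_eW$ is the ground state of $\mathcal L_W$, and the eigenvalue $\frac12$ is simple. But its multiplicity is at least $n\ge2$, a contradiction. ∎

### 5.2. The spectrum of a non-flat cone.

Let $W$ and $n$ be as in Lemma 5.2, and put $\ell(\gamma)=\gamma(\gamma+n-2)$. On $S^{n-1}$, write the eigenvalues of $\mathcal T=-\Delta_S+V$ as $\ell(\gamma_j)$, with $0<\gamma_0<\gamma_1\le\dots$. By separation of variables, the eigenvalues of $\mathcal L_W$ are
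$$\tfrac12(m-\gamma_j)-i-\tfrac l2,\qquad i,l\ge0.\tag{5.2}$$
Here $l$ is the degree of a Hermite polynomial in the remaining $N-n$ variables.

The $n$ functions $\partial_iW$ have $\gamma_j=k$, so $\gamma_0<k$. Lemma 5.1 gives $\gamma_0>m-2$.

**Lemma 5.3.** *The operator $\mathcal L_W$ has at least $N+2$ positive eigenvalues.*

*Proof.* The choice $j=i=0$, $l=1$ in (5.2) gives $N-n$ positive eigenvalues. So it suffices to find $n+2$ positive eigenvalues in $\mathbb R^n$. Integrals over $S^{n-1}$ are taken with the probability measure, and $z=u^2$. We use the equation
$$\Delta z=2k-2(k-1)J.\tag{5.3}$$

*Case 1: $W$ is radial.* Then $V=\ell(k)-\ell(1)$ on the sphere. On spherical harmonics of degree at most two, $\mathcal T\le\ell(k)+n+1<\ell(m)$. These give $n+n(n+1)/2\ge n+2$ modes.

*Case 2: $k\le2$.* We show that $W$ is radial. On the sphere, $J=z+|\nabla_Su|^2$. Integrating (5.3) gives
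$$(n+k-1)\int z=k-(k-1)\int|\nabla_Su|^2 .\tag{5.4}$$
Let $X$ be the span of the ground state of $\mathcal T$ and the functions $\partial_iW$. It has dimension $n+1$, and $\mathcal T\le\ell(k)$ on it. On the orthogonal complement of the affine functions, $\mathcal T>\ell(2)\ge\ell(k)$. So $X$ projects bijectively onto the affine functions.

Choose $\phi=(\phi_1,\dots,\phi_n)\in X^n$ whose projection is the coordinate map $\vartheta$ of the sphere. Since $\ell(2)\ge\ell(k)$,
$$0\ge\int\big(|\nabla_S\phi|^2+V|\phi|^2-\ell(k)|\phi|^2\big)\ge\ell(1)-\ell(k)+\int V|\phi|^2 .$$
Now $\ell(k)-\ell(1)=(k-1)(n+k-1)$. By the Cauchy–Schwarz inequality,
$$1=\Big(\int\phi\cdot\vartheta\Big)^2\le\int V|\phi|^2\int V^{-1}\le\frac{n+k-1}k\int z .$$
By (5.4), $\nabla_Su=0$.

*Case 3: $n=2$ and $W$ is not radial.* On the circle, $z^k(1-J)$ is a constant $c$. It is positive, since $u''+u=k(1-J)/u$ has positive mean. Then (5.3) reads $z''+4z=2+2(k-1)c\,z^{-k}$, so
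$$z'''+\big(4+2k(k-1)c\,z^{-k-1}\big)z'=0 .$$
By Sturm's comparison theorem, $z'$ has more than four zeros, hence at least six. The angular derivative of $W$ has the same zeros, and it is an eigenfunction of $\mathcal T$ with eigenvalue $\ell(m)$. By the periodic oscillation theorem, at least five eigenvalues lie below $\ell(m)$.

*Case 4: $n\ge3$ and $k\ge2$.* We test $\mathcal L_W$ on affine deformations of $W$. Put $\nu=\nabla u$ and $\Sigma=uD^2u$. The function $u$ is convex, being $1$-homogeneous with convex sublevel sets. Since $\operatorname{tr}\Sigma=k(1-J)$, we get $J\le1$ and $0\le\Sigma\le k$.

For a symmetric matrix $M\neq0$, define
$$g=\nu\cdot M\nu,\qquad\chi=kg+M\!:\!\Sigma,\qquad\phi=My\cdot\nabla W,\qquad\psi=M\!:\!D^2W=m\,u^{k-1}\chi .$$
Differentiating $\Delta W=F(W)$ and using homogeneity, we obtain
$$\mathcal L_W\phi=2\psi,\qquad(1-\mathcal L_W)\psi=f:=2k(k-1)m\,u^{k-3}g .$$
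Hence $(\phi,f)=(\phi,\psi)-2\|\psi\|^2$, and so
$$(\phi,\mathcal L_W\phi)=4\|\psi\|^2+2(\phi,f).\tag{5.5}$$

Let $I_1$, $I_2$, $I_3$ be the integrals of $g^2$, $\Sigma(M\nu,M\nu)$ and $g\chi$ against $u^{2k-4}\rho$. We have $I_1>0$, because $\nabla W$ maps onto $\mathbb R^n$. Since $y\rho=-2\nabla\rho$, an integration by parts gives
$$\frac{(\phi,f)}{4k(k-1)m^2}=\int\operatorname{div}\big(u^{2k-3}g\,M\nu\big)\rho=(k-3)I_1+2I_2+I_3 .\tag{5.6}$$

Next we expand the nonnegative form (5.1) at $h=\chi-g$. The square of $\chi$ contributes $2k(k-1)I_3$, and the cross terms contribute $-4k(k-1)I_1$. Since $u\nabla g=2\Sigma M\nu$, the square of $g$ contributes at most $4kI_2+2(k-1)I_1$. Therefore
$$I_3+\frac2{k-1}I_2\ge\Big(2-\frac1k\Big)I_1 .$$
As $k\ge2$, the right side of (5.6) is at least $(k-1-\frac1k)I_1>0$. By (5.5), $\mathcal L_W$ is positive definite on a space of dimension $n(n+1)/2\ge n+2$. ∎

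**Lemma 5.4.** *If $k\le3$ or $n\le3$, then the kernel of $\mathcal L_W-\frac12$ consists of the functions $\partial_eW$.*

*Proof.* By (5.2) and $\gamma_0>m-2$, we must show that the eigenvalue $\ell(k)$ of $\mathcal T$ has multiplicity $n$. For $n=2$ this is clear, since the eigenvalue equation is a second order ODE.

Let $k\le3$. The function $W$ is a positive solution of $(-\Delta_S+V/q)W=\ell(m)W$. Hence $\mathcal T\ge q\,\ell(m)+(1-q)(-\Delta_S)$. On the orthogonal complement of the affine functions, this gives
$$\mathcal T\ge(m-2)(m+n-2)+\frac{4n}m>(m-2)(m+n-2)+n-1=\ell(k).$$
So at most $n+1$ eigenvalues are $\le\ell(k)$, and one of them is $\ell(\gamma_0)$.

Let $n=3$, and let $\phi$ be a $k$-homogeneous solution of $\Delta\phi=V\phi$. The strong maximum principle gives $D^2W>0$ away from the origin. So for each $\vartheta\in S^2$ there is a unique vector $b(\vartheta)$ such that $\phi_\vartheta=\phi-b(\vartheta)\cdot\nabla W$ has zero gradient at $\vartheta$. By homogeneity and the equation, $D^2\phi_\vartheta(\vartheta)$ is a trace-free symmetric form on $T_\vartheta S^2$.

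Suppose that no $\phi_\vartheta$ vanishes identically. Let $\vartheta_0$ be a zero of this field of forms, and let $r$ be the distance to $\vartheta_0$. The leading term of $\phi_{\vartheta_0}$ on the sphere is a harmonic polynomial $h$ of degree $j\ge3$. Then $b-b(\vartheta_0)=O(r^{j-1})$, and the field equals $D^2h+O(r^{j-1})$. So the zero is isolated, and the principal directions have index $-(j-2)/2<0$. This contradicts the Poincaré–Hopf theorem. ∎

At the flat cone $|y_1|^m$, the substitution $\phi=|y_1|^kh$ turns $\mathcal L_W$ into
$$\Delta+\frac{2k}{y_1}\partial_1-\frac y2\cdot\nabla+\frac12$$
on each half-space. The eigenvalues are $\frac12-\frac j2$ with $j\ge0$. The eigenvalue $\frac12$ has multiplicity $2$, and $0$ has multiplicity $2(N-1)$.

At $W_*$, the operator is $\Delta-\frac y2\cdot\nabla+1$, with eigenvalues $1-\frac j2$.

### 5.3. Linear dynamics.

By a *perturbation* we mean a function $D$ of polynomial growth of one of two kinds: the difference of two positive solutions $w,\tilde w$ of (2.7), or a solution of the linearization of (2.7) along a positive solution $w=\tilde w$. In both cases
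$$\partial_sD=\big(\Delta-\tfrac y2\cdot\nabla+\tfrac m2-\tilde V\big)D,\qquad\tilde V\ge0 .$$
So $|D|$ is a subsolution of the equation without potential. Mehler's formula gives, for $a>0$,
$$\|D(s+a)\|\le e^{ma/2}\|D(s)\|,\qquad|D(y,s+a)|\le C_a\exp\Big(\frac{|y|^2}{4(1+e^a)}\Big)\|D(s)\| .\tag{5.7}$$
These bounds also hold for $w-W$ when $W$ is stationary.

For $W$ equal to $W_*$ or a cone, let $Y_\sigma$ be the span of the eigenfunctions of $\mathcal L_W$ with eigenvalue greater than $\sigma$.

**Lemma 5.5.** *Let $W$ be $W_*$ or a cone.*

*(a) Suppose that $w_j(-1),\tilde w_j(-1)\to W$ and $D_j(0)\rightharpoonup D_0$ in $L^2_\rho$. Then for $s>0$ we have $D_j(s)\to e^{s\mathcal L_W}D_0$, in $L^2_\rho$ and locally uniformly in $\{W>0\}$.*

*(b) Let $\sigma$ lie outside the spectrum of $\mathcal L_W$. There is $\theta_0\in(0,1)$ such that for each $\theta>0$ there is $\delta>0$ with the following property. If $w(s-1)$ and $\tilde w(s-1)$ are within $\delta$ of $W$, then*
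$$\|D(s+1)-e^{\mathcal L_W}D(s)\|\le\theta\|D(s)\|,\tag{5.8}$$
$$\|D(s+1)\|\ge e^\sigma\|D(s)\|\ \Longrightarrow\ \|D(s+2)\|\ge e^\sigma\|D(s+1)\|,\tag{5.9}$$
$$\operatorname{dist}(D(s),Y_\sigma)\le\theta_0\|D(s)\|\ \Longrightarrow\ \|D(s+1)\|\ge e^\sigma\|D(s)\|.\tag{5.10}$$

*Proof.* (a) By (5.7), $\tilde V_j\to V$ locally uniformly in $\{W>0\}$, which has full measure. Interior estimates and dominated convergence, with the bound (5.7), give a limit along a subsequence. The energy inequality bounds $\iint(|\nabla D_j|^2+\tilde V_jD_j^2)\rho$. By Fatou's lemma, the limit lies in $L^2_{\rm loc}([0,\infty);\mathcal V)$. Test functions supported in $\{W>0\}$ are dense in $\mathcal V$, so the limit is $e^{s\mathcal L_W}D_0$.

(b) Estimate (5.8) follows from (a), because $e^{\mathcal L_W}$ is compact. It implies (5.10).

Suppose that (5.9) fails along a sequence, and normalize $\|D_j(s+1)\|=1$. By (a) we obtain $D_0$ with $\|e^{\mathcal L_W}D_0\|=1$ and
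$$e^{2\sigma}\|D_0\|^2+e^{-2\sigma}\|e^{2\mathcal L_W}D_0\|^2\le2 .$$
Expanding in eigenfunctions shows that the left side exceeds $2$, since $\sigma$ is not an eigenvalue. ∎

### 5.4. The constant profile.

**Lemma 5.6.** *If $w\to W_*$ at a touchdown point, then $\|w(s)-W_*\|=O(e^{-s/4})$.*

*Proof.* Put $\zeta=w-W_*$ and suppose that the bound fails. We apply (5.9) with $\sigma=\pm\frac14$ and use $\zeta\to0$. This gives
$$e^{-1/4}\le\|\zeta(j+1)\|/\|\zeta(j)\|\le e^{1/4}$$
for all large integers $j$.

By Lemma 5.5(a), every limit of $\zeta(s_j+\cdot)/\|\zeta(s_j)\|$ is a nonzero solution of the linear equation on $\mathbb R$ with growth $O(e^{|s|/4})$. So it lies in the kernel of $\mathcal L_{W_*}$. Using (5.7) with $a$ large, we obtain, for every $\kappa>0$,
$$\zeta=y\cdot My-2\operatorname{tr}M+o(|M|)\,e^{\kappa|y|^2}.$$
Here the symmetric matrix $M(s)\neq0$ is given by the projection of $\zeta$ on the kernel.

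We have $\partial_s\zeta=\mathcal L_{W_*}\zeta+c\zeta^2+O(|\zeta|^3)$ with $c>0$. Projecting gives $M'=8cM^2+o(|M|^2)$. So $\operatorname{tr}M$ increases to $0$, and it is negative for large $s$. Hence $M(s_j)/|M(s_j)|$ converges, along some sequence, to a matrix with a negative eigenvalue $-\beta$. Let $e$ be a corresponding unit eigenvector.

By concavity, $w^{2/m}\le2k+c'\zeta$. Put $\varepsilon_j=c'|M(s_j)|$ and take $\kappa=\kappa_0/2$. There is $C_1$ such that, for every $L$ and all large $j$,
$$w(y,s_j)^{2/m}\le2k+\varepsilon_j\Big(-\tfrac\beta2L^2+C_1e^{\kappa_0|y-Le|^2}\Big).$$
Fix $L$ with $\beta L^2>4C_1$. The right side is the initial value of (2.5), centered at $Le$, with $\psi=C_1\varepsilon_j$ and $c<2k-\psi$. So the solution of (2.3) with data $w(s_j)$ vanishes somewhere before time $1$. This means that $v$ vanishes before $T$, a contradiction. ∎

### 5.5. Convergence to a cone.

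**Lemma 5.7.** *Let $W\in\Omega$ be a non-flat cone. Suppose that $n=N$, or that the conclusion of Lemma 5.4 holds. Then $w(s)\to W$.*

*Proof.* Assume that $\|w(s-1)-W\|\le\delta$, with $\delta$ small, and put $\beta=\|\partial_sw(s-1)\|$.

*Step 1: $w$ is homogeneous and cylindrical up to $O(\beta)$.* Let $\Theta=\partial_sw-\Lambda w$. The functions $\partial_sw$, $e^s\Theta$ and $e^{s/2}\partial_ew$ all solve the linearized equation. By (5.7) and Caccioppoli's inequality,
$$\int_s^{s+1}\big\|\langle y\rangle\big(|\partial_sw|+|\nabla\partial_sw|\big)\big\|\le C\beta .$$
Hence $\Theta$ and $\partial_ew$, for $|e|=1$, change by $O(\beta)$ in norm between the times $s$ and $s+1$. By (5.8),
$$\|(e^{\mathcal L_W-1}-1)\Theta(s)\|\le C\beta+\theta\|\Theta(s)\|,$$
$$\|(e^{\mathcal L_W-1/2}-1)\partial_ew(s)\|\le C\beta+\theta\|\partial_ew(s)\| .$$
Since $\mathcal L_W<1$, we get $\|\Theta(s)\|\le C\beta$.

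If $n<N$, let $\mathcal N$ be the space of vectors $e$ such that $\partial_ew(s)$ is orthogonal to the kernel of $\mathcal L_W-\frac12$. By hypothesis, $\mathcal N$ has dimension $N-n$ and is close to the space of invariant directions of $W$. For unit $e\in\mathcal N$ we get $\|\partial_ew(s)\|\le C\beta$. If $n=N$, put $\mathcal N=\{0\}$.

By (5.7), there is $\kappa<\frac18$ such that, at time $s+1$,
$$|\partial_sw|+|\Lambda w|+|\partial_ew|\le C\beta\,e^{\kappa|y|^2}\qquad(e\in\mathcal N,\ |e|=1).\tag{5.11}$$
By interior estimates, the gradients of these functions are $O(\beta)$ near the unit sphere of $\mathcal N^\perp$.

*Step 2: An energy inequality.* Let $f$ be the restriction of $w(s+1)$ to the unit sphere of $\mathcal N^\perp$. After a small rotation, $f$ is $C^3$-close to the restriction $f_0$ of $W$. Let $\widetilde W$ be the $m$-homogeneous extension of $f$ that is constant along $\mathcal N$. Integrating (5.11), and using the equation on the sphere, we get
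$$\|w(s+1)-\widetilde W\|\le C\beta,\qquad\mathcal M(f):=\Delta_Sf+\ell(m)f-F(f)=O(\beta).$$
The $L^2_\rho$ gradient of $E$ is $-\partial_sw$ at $w$, and $-|y''|^{m-2}\mathcal M(f)$ at $\widetilde W$. Since $F$ is $q$-Hölder, the trapezoid rule gives
$$|E(w(s+1))-E(\widetilde W)|\le C\beta^{1+q}.$$

Now $E(\widetilde W)$ is a constant multiple of
$$\mathcal E(f)=\int_{S^{n-1}}\Big(\tfrac12|\nabla_Sf|^2-\tfrac12\ell(m)f^2+\tfrac{m^2}2f^{1+q}\Big).$$
The integrand is analytic near $f_0>0$, and the gradient of $\mathcal E$ is $-\mathcal M$. The Łojasiewicz–Simon inequality [Si, Theorem 3] provides $\epsilon>0$ such that
$$|\mathcal E(f)-\mathcal E(f_0)|\le C\|\mathcal M(f)\|_{L^2}^{1+\epsilon}$$
for $f$ near $f_0$ in $C^3$.

Put $a(s)=E(w(s))-E(W)=\int_s^\infty\|\partial_sw\|^2$. By (5.7), $\beta^2\le C(a(s-2)-a(s+1))$. Altogether, for some $\varkappa\in(0,\frac12)$,
$$a(s+1)^{2-2\varkappa}\le C\big(a(s-2)-a(s+1)\big).$$

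*Step 3: Finite length.* Let $a_j=a(s_0+3j)$. Consider separately the cases $a_{j+1}\ge a_j/2$ and $a_{j+1}<a_j/2$. In both, the last inequality gives
$$(a_j-a_{j+1})^{1/2}\le C(a_j^\varkappa-a_{j+1}^\varkappa).$$
So, as long as the orbit stays within $\delta$ of $W$, its length after $s_0$ is at most $Ca_0^\varkappa$. Choose $s_0$ large with $w(s_0)$ very close to $W$. Then the orbit never leaves this neighborhood and has finite length. Its limit is $W$, because $W\in\Omega$. ∎

**Proof of Proposition 3.2.** The three cases come from Lemmas 5.1 and 5.6. The count of eigenvalues is Lemma 5.3. If $\alpha\ge-2$, then $k\le3$. If $N\le4$, then $n=N$ or $n\le3$. In both cases Lemmas 5.4 and 5.7 give convergence. ∎

## 6. Reduction to a finite dimensional problem.

This section proves Proposition 3.3.

### 6.1. A Lipschitz estimate.

We consider three types of profile $W$, each with an exponent $\sigma$ and a parameter $Z$.

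| Type | $W$ | $\sigma$ | $Z$ | $\dim Y_\sigma$ |
|---|---|---|---|---|
| (A) | $W_*$ | $-\frac18$ | $(x_0,T)$ | $\ge N+2$ |
| (B) | a non-flat cone | positive, below all positive eigenvalues | $(x_0,T)$ | $\ge N+2$ |
| (C) | $\lvert y_1\rvert^m$ | $-\frac18$ | $(x_0,T,e)$ | $2N$ |

Let $w=w^{\lambda,Z}$ be the function (2.6) built from $v^\lambda$. In type (C), $e$ ranges over a chart of $S^{N-1}$, and we compose $w$ with a rotation that sends $e_1$ to $e$ and depends smoothly on $e$. So $Z$ has dimension $N+1$ in types (A) and (B), and $2N$ in type (C).

Take $\theta_0$ and $\delta$ from Lemma 5.5. In type (C), we choose them to work also for the exponents $-\frac15$ and $\frac13$. For an integer $s_0$, let $\mathcal S(W,s_0)$ be the Borel set of pairs $(\lambda,Z)$ such that:

- $(x_0,T)$ is a touchdown point of $v^\lambda$, and $T>e^{1-s_0}$;
- $\|w(s)-W\|\le\delta$ for all $s\ge s_0-1$;
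- in types (A) and (C), $\|w(s)-W\|=O(e^{-s/4})$.

By Lemma 5.6, Proposition 3.1 and the separability of $L^2_\rho$, countably many such sets cover all touchdown points at which $w$ converges. Projections of Borel sets are analytic, hence measurable.

Let $D$ be the difference of the functions $w$ of two elements of $\mathcal S(W,s_0)$. It is bounded, and it is $O(e^{-s/4})$ in types (A) and (C). By (5.9) and (5.10), therefore,
$$\operatorname{dist}(D(s_0),Y_\sigma)\ge\theta_0\|D(s_0)\|.\tag{6.1}$$
In type (C), (5.9) also gives
$$\|D(s+1)\|\le e^{-1/5}\|D(s)\|,\qquad s\in s_0+\mathbb N .\tag{6.2}$$

Fix a base point of $\mathcal S(W,s_0)$. Up to the time $T-e^{-s_0}$, the linearization of (2.3) has a bounded potential. By backward uniqueness for the adjoint equation [LM], its solution operator has dense range in $L^2(\mathbb R^N)$. So the derivatives $\partial_\eta w(s_0)$, taken along finitely supported directions $\eta$ of the parameter $\lambda$, are dense in $L^2_\rho$.

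We can thus choose a space $\mathcal F$ of such directions and a linear isomorphism $\mathcal I:\mathcal F\to Y_\sigma$ with
$$\|\partial_\eta w(s_0)-\mathcal I\eta\|\le\tfrac{\theta_0}{10}\|\mathcal I\eta\|,\qquad\eta\in\mathcal F .\tag{6.3}$$
By continuity, we may assume that (6.3) holds in a convex neighborhood of the base point. Countably many such neighborhoods cover $\mathcal S(W,s_0)$.

Take two elements of $\mathcal S(W,s_0)$ in one neighborhood, with $\eta=\lambda-\tilde\lambda\in\mathcal F$. Then
$$\|D(s_0)-\mathcal I\eta\|\le\tfrac{\theta_0}{10}\|\mathcal I\eta\|+C|Z-\tilde Z| .$$
Combining this with (6.1) gives
$$|\lambda-\tilde\lambda|\le C|Z-\tilde Z| .\tag{6.4}$$
So, on each slice parallel to $\mathcal F$, the parameter $\lambda$ is a Lipschitz function $\Gamma$ of $Z$. By Fubini's theorem, it suffices to show that the exceptional values of $\lambda$ form a null set in each slice.

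### 6.2. Unstable profiles and multiple points.

In types (A) and (B), we have $\dim Z=N+1<\dim\mathcal F$. So the image of $\Gamma$ is null. This proves Proposition 3.3(a).

Next, suppose that $v^\lambda$ has two flat touchdown points $(x_0,T)$ and $(\bar x_0,T)$. We repeat the argument for the pair of rescaled solutions, with $Y_\sigma\oplus Y_\sigma$ in place of $Y_\sigma$.

To obtain (6.3) for the pair, approximate a basis of $Y_\sigma$ by compactly supported functions, and place one copy at each of the two points. A copy placed at one point is as small as we wish in the Gaussian norm of the other, once $e^{s_0/2}|x_0-\bar x_0|$ exceeds a fixed constant. We add this condition to the definition of the sets; each pair satisfies it for large $s_0$.

Now $\dim\mathcal F=4N$. The two points share the time $T$, so the parameters have dimension $4N-1$. By (6.4), these values of $\lambda$ form a null set.

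### 6.3. Degenerate flat points.

In type (C), $\dim Z=\dim\mathcal F=2N$. Let $\mathcal Z$ be the set of parameters $Z$ of degenerate points in a given slice. Extend $\Gamma$ to a Lipschitz map on $\mathbb R^{2N}$. By the area formula, it suffices to show that $\det D\Gamma(Z)=0$ at each density point $Z$ of $\mathcal Z$ where $\Gamma$ is differentiable.

Fix such a point. Let $K$ be the union of two closed balls, one in each open half-space $\{\pm y_1>0\}$. Below, $s$ is large and belongs to $s_0+\mathbb N$.

*Step 1: Tangent directions decay.* Let $\xi\in\mathbb R^{2N}$ and $\eta=D\Gamma(Z)\xi$. Since $Z$ is a density point, $\partial_\eta w+\partial_\xi w$ is a limit of difference quotients of elements of $\mathcal S(W,s_0)$. By (6.2) and (5.7),
$$\sup_K|\partial_\eta w+\partial_\xi w|\le Ce^{-s/5}.\tag{6.5}$$

*Step 2: Directions in $\mathcal F$ decay more slowly.* Let $\sigma\in\{-\frac18,\frac13\}$ and $0\neq\mathcal I\eta\in Y_\sigma$. Put $\Phi=\partial_\eta w$. By (6.3), (5.10) and (5.9), we have $\|\Phi(s+1)\|\ge e^\sigma\|\Phi(s)\|$ for all $s\in s_0+\mathbb N$.

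By Lemma 5.5(a), every limit of $\Phi(s)/\|\Phi(s)\|$ has the form $e^{\mathcal L_W}D_0$ and has norm one. Such a function is real analytic in each half-space, so it does not vanish identically on $K$. Hence
$$\sup_K|\partial_\eta w|\ge c\,e^{\sigma s}.\tag{6.6}$$

*Step 3: Conclusion.* Take the touchdown point as origin, with $e=e_1$, and put $r=e^{-s/2}$. Consider the region corresponding to a neighborhood of $K$. There, (3.1) and (2.8) give $u=f_\pm+O(r^{5/2})$, where $f_\pm=\pm(x_1+P_1)+P_2$. Also $\mathcal P[f_\pm]=O(r^2)$. By Schauder estimates,
$$\nabla(u-f_\pm)=O(r^{3/2}),\qquad\partial_t(u-f_\pm)=O(r^{1/2}).$$
Write $\xi=(h_1,h',\dot T,\dot e)$. The corresponding variation of $u$ is
$$\pm\big(h_1-b\dot T+(2Bh'-\dot e)\cdot x'\big)-\mu\dot T+2Ah'\cdot x'+O\big(|h_1|r+|\dot T|r^{1/2}+r^{3/2}\big).$$
On $K$, the function $|\partial_\xi w|$ is comparable to $r^{-1}$ times the modulus of this expression.

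Suppose that $Ah'=0$ for some $h'\neq0$. Take $h_1=\dot T=0$ and $\dot e=2Bh'$. Then $\sup_K|\partial_\xi w|\le Ce^{-s/4}$. By (6.5), and (6.6) with $\sigma=-\frac18$, we must have $D\Gamma(Z)\xi=0$.

Suppose instead that $\mu=0$. Every $\xi$ in the hyperplane $h_1=b\dot T$ satisfies $\sup_K|\partial_\xi w|\le Ce^{s/4}$. If $D\Gamma(Z)$ were invertible, the image of this hyperplane would contain a nonzero vector of the two-dimensional space $\mathcal I^{-1}Y_{1/3}$. This contradicts (6.5), and (6.6) with $\sigma=\frac13$.

In both cases $\det D\Gamma(Z)=0$. This completes the proof of Proposition 3.3. ∎

## Appendix A. The case α = −1.

We prove Theorem 1.7. The function $v=e^{-U}$ solves $\partial_tv=\Delta v-1$. So $v=e^{t\Delta}v_0-t$, which is smooth for all $t>0$ and grows like $|x|^2$. The time $T$ is the first time at which $v$ vanishes.

By Taylor's formula, the stated behavior means that $v(\cdot,T)$ has a single zero, at which $D^2v>0$ and $\partial_tv<0$. This is an open condition, by the implicit function theorem. It is satisfied by the exact solution $v=\frac12(T-t)+|x|^2/(4N)$.

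For density, start from data in $\mathcal B$ and lower $v_0$ slightly, so that all nearby data blow up. Adding $\lambda_0+\lambda'\cdot x$ to $v_0$ adds the same function to $v$, and is a small change in $\mathcal H$. Apply Sard's theorem to the map $(x,t)\mapsto(v-x\cdot\nabla v,\nabla v)$. For almost every $(\lambda_0,\lambda')$, the perturbed solution satisfies $\partial_tv\,\det D^2v\neq0$ wherever $v=0$ and $\nabla v=0$.

So $v(\cdot,T)$ has finitely many zeros, and $D^2v>0$ and $\partial_tv<0$ at each of them. Choose one zero $x_0$ and add the caloric function $\varepsilon\big(|x-x_0|^2+2N(t-T)\big)$. For small $\varepsilon>0$, the point $(x_0,T)$ remains a nondegenerate first zero, and the solution is positive near the other zeros up to time $T$. ∎
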